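\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\begin{document}
\title{Global Structure of Calibrated Fibrations on Complete Calabi-Yau Manifolds with Torus Action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M^{2n}$ be a complete Ricci-flat Calabi-Yau manifold with a Hamiltonian structure-preserving action of an $(n-1)$-torus. Goldstein showed that if $H^1(M,\R)=0$ then $M$ has a Special Lagrangian (SLag) fibration over an open subset of $\R^n$. We remove the assumption on $H^1$. Apart from some flat manifolds, which we treat directly, we show that the base is all of $\R^n$, that every fiber is connected, and that the moment maps identify the orbit space with $\R^{n-1}\times\C$. We also prove that the action complexifies, that the discriminant determines $M$ as a complex manifold, and that a free action forces $M$ to be flat. Nothing is assumed about the topology, curvature decay or volume growth of $M$. As an application we confirm, for invariant metrics, a non-existence statement anticipated by Gross.
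\end{abstract}

\section{Introduction}
The purpose of this paper is to determine the global shape of the calibrated fibrations which a torus action produces on a complete Calabi-Yau manifold. The ambient manifolds are connected and the actions are effective. We work with the following notion from \cite{Go}.
\begin{dfn}
A calibrated fibration on $M$ is a surjection $\alpha$ onto a topological space whose level sets are smooth calibrated submanifolds away from a set $S\subset M$. The set $S$ must be locally covered by finitely many submanifolds of codimension at least $4$.
\end{dfn}
Throughout, $(M^{2n},g,J,\omega)$ is a complete K\"ahler manifold, $n\ge2$, with a parallel holomorphic volume form $\varphi$. Thus $g$ is Ricci-flat, and we scale $\varphi$ so that ${\rm Re}\,\varphi$ is the SLag calibration. A torus $T=T^{n-1}$ with Lie algebra $\G$ acts preserving $\omega$ and $\varphi$. Let $X_v$ be the vector field of $v\in\G$, let $X_1,\dots,X_{n-1}$ correspond to a basis, and let $S$ be the set where these fields are dependent. The holomorphic 1-form
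\[\varphi'=\varphi(X_1,\dots,X_{n-1},\cdot)\]
is closed. If $\mu$ is a moment map and $\varphi'=df$, the level sets of $\alpha=(\mu,{\rm Im}f)$ are SLag away from $S$. This construction is due to Goldstein \cite{Go} and, independently, Gross \cite{Gr}. Theorem 2 of \cite{Go} assumes $H^1(M,\R)=0$, shows that the image of $\alpha$ is open, and describes the components of the smooth fibers. It holds for any invariant K\"ahler metric, and in that generality $\alpha$ need not be onto or have connected fibers (Section 5.3). For complete Ricci-flat metrics we prove the following.
\begin{thm}
If the action is Hamiltonian, then $M$ has a calibrated fibration with connected SLag fibers. More precisely:

i) If $\varphi'=df$ is exact, then $\alpha$ maps $M$ onto $\R^n$. Every fiber is connected and has orbit space $\R$. Every fiber which misses $S$ is diffeomorphic to $T^{n-1}\times\R$.

ii) If $\varphi'$ is not exact, then $M$ is a quotient of flat $\C^n$ by translations, and it is smoothly fibered by parallel flat SLag submanifolds.
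\end{thm}
The remaining results only require the orbits to be isotropic, and we assume this from now on. The map $F=(\mu,f)$ to $\G^*\times\C$ is then defined up to a group $\Gamma\subset\G^*\times\C$ of periods. In Section 2 we bound the growth of $F$, and in Section 3 we determine the orbit space.
\begin{thm}
The group $\Gamma$ is discrete, and $F$ induces a homeomorphism $M/T\to(\G^*\times\C)/\Gamma$.
\end{thm}
In Section 4 we prove the next two theorems and deduce Theorem 1.
\begin{thm}
Suppose that the action is free, or that $\varphi'$ is not exact. Then $M=\C^n/\Pi$ for a discrete group $\Pi$ of translations, and $T$ acts by translations.
\end{thm}
\begin{thm}
i) The fields $X_v$ grow at most linearly, and the action extends to a holomorphic action of $T_\C=(\C^*)^{n-1}$.

ii) If $\Gamma=0$, then $M$ has a dense open subset equivariantly biholomorphic to $\C\times T_\C$, on which $f$ is the first projection.

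iii) If $\Gamma=0$, then the discriminant $F(S)\subset\G^*\times\C$ determines $(M,\varphi)$ up to equivariant biholomorphism.
\end{thm}
Section 5 contains applications, and examples concerning the hypotheses.

For $n=2$ the manifolds are hyperk\"ahler. In the tri-Hamiltonian case they were classified by Bielawski \cite{Bi} for finite topological type, and by Swann \cite{Sw} in general. That work rests on the linear Gibbons-Hawking equation and on conformal geometry. For $n\ge3$ the corresponding equation \cite{PP,Zh} is fully nonlinear. For $n=3$ it is known that $F$ induces a local homeomorphism \cite{MS,DMS}. Gross \cite[Theorem 2.2]{Gr} described the fibration globally on toric crepant resolutions, assuming that an $n$-torus acts isometrically with proper moment map. We know of no earlier global result for $n\ge3$ without such assumptions. We do not classify the metrics themselves, and we do not address the conjecture of \cite{Go} on canonical bundles.

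Our method combines several classical ideas. Lemma 1 is a refined Kato inequality, in the spirit of \cite{CGH}. Lemma 3 adapts the convexity argument for Hessian manifolds \cite{Sh}. The functions $\Psi_a$ are Kempf-Ness functions \cite{KN}, and Lemma 4 is a form of Kiselman's minimum principle \cite{Ki}. The use of Gram matrices at infinity in Section 4 follows \cite{PL,CCM}.

\section{Growth of the moment maps}
Let $\hat M$ be the cover of $M$, with deck group $\Gamma$, on which $F$ is single-valued. The forms $d\mu$ and $\varphi'$ vanish on the orbits. Hence the action lifts and commutes with $\Gamma$, and $F\circ\gamma=F+\gamma$ for $\gamma\in\Gamma$. In Sections 2--4 we write $M$ for $\hat M$, except when we explicitly return to the quotient.

Put $\mu_v=\langle\mu,v\rangle$ and $Y_v=JX_v=\nabla\mu_v$. The fields $X_v,Y_w$ commute and preserve $\varphi$ and $f$. So $\mu_v$ is harmonic, and $M$ is non-compact. Let $H(v,w)=g(X_v,X_w)$, and let $|df|$ be the operator norm. Since the orbits are isotropic, $|df|^2$ is a constant multiple of $\det H$.

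A stabilizer of dimension $l$ acts faithfully, with determinant one, on the space $\C^{l+1}$ orthogonal to all $X_v,Y_v$. It is therefore a maximal torus of $SU(l+1)$. Thus $T$ acts freely on $M^0=M-S$, and $S=\{df=0\}$ is locally a finite union of complex submanifolds of complex codimension 2. In particular $f(S)$ is countable.

We write $B_R=B_R(p)$ for geodesic balls, $D_r\subset\C$ for the disc of radius $r$ about $0$, and $\av$ for mean values. Positive constants $C,c$ depend only on $n$, unless a subscript indicates otherwise. We use volume doubling, the comparison $\Delta d\le(2n-1)/d$, and three further consequences of ${\rm Ric}\ge0$.

{\bf (A)} \cite{CY,LS} If $h$ is harmonic on $B_{2R}$, then $R\sup_{B_R}|\nabla h|\le C\av_{B_{2R}}|h|$. If also $h>0$, then $|\nabla\log h|\le C/R$ on $B_R$. This gives the Harnack inequality, and shows that entire harmonic functions of sublinear growth are constant.

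{\bf (B)} If $w\ge0$ and $\Delta w\le e$ on $B_{4R}$, with $e\ge0$ bounded, then
\[\av_{B_R}w\le C\Big(\inf_{B_R}w+R^2(\av_{B_{4R}}e^{2n})^{1/2n}\Big).\]
This is the weak Harnack inequality \cite[Theorem 8.18]{GT}, with the Sobolev and Poincar\'e inequalities of \cite{SC}.

{\bf (C)} There is a cut-off function $0\le\chi\le1$, supported in $B_{2R}$ and equal to $1$ on $B_R$, with $|\Delta\chi|\le C/R^2$ \cite[Theorem 6.33]{CC}. Pairing it with the positive measure $e-\Delta w$, we get for $w$ as in (B)
\[|\Delta w|(B_R)\le2\int_{B_{2R}}e+CR^{-2}\int_{B_{2R}}w.\]

Put $O_h(p,R)=\sup_{B_R}|h-h(p)|$. We define $\rho(p,R)=O_f(p,R)$ and the norm $\|v\|_{p,R}=O_{\mu_v}(p,R)$ on $\G$. The dual norm on $\G^*$ is $|a|_{p,R}$. When $p$ and $R$ are fixed we omit them and normalize $F(p)=0$.

\begin{lem}
Let $h=f$ or $h=\mu_v$, and put $N=(n-1)^2+1$. For all $p$, $R>0$ and $A\ge1$,
\begin{gather}
cR\sup_{B_R}|dh|\le O_h(p,R)\le R\sup_{B_R}|dh|,\label{e1}\\
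cA\,O_h(p,R)\le O_h(p,AR)\le CA^NO_h(p,R).\label{e2}
\end{gather}
Also $O_h(q,R)\le CO_h(p,R)$ if $d(p,q)\le R$. The convex hull of $\mu(B_R\cap M^0)$ contains every $a$ with $|a|_{p,R}\le c$.
\end{lem}
\pf Let $s$ be the holomorphic section $X_v$ or $df$, and let $w=|s|^2$. We claim that $w\Delta w\ge\frac n{n-1}|\nabla w|^2$ where $w>0$. By the Bochner formula this means that, in a unitary frame,
\[\sum_j|(\nabla_{e_j}s,s)|^2\le\frac{n-1}n|s|^2|\nabla s|^2.\]
If $s=X_v$, then $\nabla s$ is skew-Hermitian and trace-free. Its eigenvalues satisfy $\max|\lambda_j|^2\le\frac{n-1}n\sum|\lambda_j|^2$, which gives the claim.

If $s=df$, choose the basis of $\G$ so that $e_j=X_j$, $j<n$, at the given point. This only multiplies $f$ by a constant. Put $A_j=\nabla X_j$, and let $E=\nabla df$, a symmetric complex bilinear form. Differentiating $df(X_j)=0$ and $df=\varphi(X_1,\dots,X_{n-1},\cdot)$ gives
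\[E_{jj}=-df(e_n)(A_je_j,e_n)\quad(j<n),\qquad E_{nn}=df(e_n)\sum_{j<n}(A_je_n,e_j).\]
As $A_j$ is skew-Hermitian, $|E_{nn}|^2\le(n-1)\sum_{j<n}|E_{jj}|^2$. Hence
\[|E|^2\ge\frac n{n-1}|E_{nn}|^2+2\sum_{j<n}|E_{jn}|^2\ge\frac n{n-1}\sum_{j\le n}|E_{jn}|^2,\]
which is again the claim.

It follows that $w^{-1/(n-1)}$, with value $+\infty$ at the zeros of $w$, is positive and superharmonic on $M$. Comparing it outside $B_R$ with the subharmonic function $d(p,\cdot)^{2-2n}$, we obtain
\[\sup_{B_{AR}}|dh|\le A^{(n-1)^2}\sup_{B_R}|dh|.\]
For $h=\mu_v$ or $h={\rm Re}f$, apply (A) to $\sup_{B_R}h-h$. This gives
\[R\sup_{B_R}|dh|\le CR\sup_{B_{R/2}}|dh|\le C\sup_{B_R}(h-h(p)).\]
The inequalities of the lemma follow. The last display also shows that the support function of the convex hull is at least $c\|v\|_{p,R}$. Q.E.D.

\begin{lem}
There is $L=L(n)$ with the following property. For $|z|\le4\rho$ the function $\ell_z=\log|f-z|$ satisfies
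\[\av_{B_R}|\ell_z-\log8\rho|\le C,\qquad(\Delta\ell_z)(B_{LR})\ge c\Vol(B_R)/R^2.\]
In particular $z\in f(B_{LR})$.
\end{lem}
\pf Let $m(r)=\sup_{B_r}|f-z|$. For $r\ge R$ we have $\rho(p,r)/2\le m(r)\le5\rho(p,r)$. The first estimate follows from (\ref{e2}) and from (B) applied to $\log m(4R)-\ell_z$.

Let $L\ge4$ and take a smooth domain $B_{LR/2}\subset W\subset B_{LR}$, with Green operator $\mathbf G\ge0$. The least harmonic majorant of $\ell_z$ on $W$ is $h=\ell_z+\mathbf G\Delta\ell_z$. We have $h\le\log m(LR)$, while $\sup_{B_{LR/4}}h\ge\log m(LR/4)\ge\log m(LR)-C$. By the Harnack inequality $h\ge\log m(LR)-C$ on $B_{LR/4}$, with $C$ independent of $L$. So (\ref{e2}) gives $\mathbf G\Delta\ell_z\ge\log L-C\ge1$ on $B_R$, for a suitable $L=L(n)$.

Take $y$ with $d(p,y)=2LR$. The inequality $\Delta d_y^{-2n}\ge4n\,d_y^{-2n-2}$ and the maximum principle give $\mathbf G1\le C(LR)^2$. Therefore $\Vol(B_R)\le\int_W\mathbf G\Delta\ell_z\le C(LR)^2(\Delta\ell_z)(W)$. Q.E.D.

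\medskip
For a signed Radon measure $\nu$ on $\C$ put
\[f^*\nu=\frac1{2\pi}\int\Delta\ell_z\,d\nu(z),\qquad P_\nu(z)=\frac1{2\pi}\int_{D_{4\rho}}\log\frac{|z-z'|}{8\rho}\,d\nu(z').\]
If $u$ is locally a difference of subharmonic functions, then $\Delta(u\circ f)=f^*\Delta u$. The measure $\Delta\ell_z$ is carried by $f^{-1}(z)$, so $|f^*\nu|=f^*|\nu|$. Lemma 2 now yields
\begin{equation}\label{e3}
|\nu|(D_{4\rho})\le\frac{CR^2\,|f^*\nu|(B_{LR})}{\Vol(B_R)},\qquad\av_{B_R}|P_\nu\circ f|\le C|\nu|(D_{4\rho}).
\end{equation}

\section{The orbit space}
For $x\in M^0$ let $\Omega_x$ be the set of $v\in\G$ such that the flow line of $Y_v$ from $x$ exists up to time $1$. Denote its endpoint by $e^vx$. The set $\Omega_x$ is open and star-shaped. The flows preserve $M^0$ and $f$, and since they commute, $e^{v+w}x=e^we^vx$ for small $w$. Hence the function
\[\phi_x(v)=\int_0^1\mu_v(e^{sv}x)\,ds\]
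has gradient $\mu(e^vx)$ and positive definite Hessian $H(e^vx)$. If a segment $[v,v']$ lies in $\Omega_x$, its image is a gradient line of $\mu_{v'-v}$. The Cauchy-Schwarz inequality bounds the length of this image:
\begin{equation}\label{e4}
{\rm length}^2\le\langle\mu(e^{v'}x)-\mu(e^vx),v'-v\rangle.
\end{equation}

\begin{lem}
The set $\Omega_x$ is convex, and $|\nabla\phi_x|\to\infty$ at each of its boundary points.
\end{lem}
\pf Take $v,v'\in\Omega_x$. Let $s_0$ be the supremum of those $s\le1$ with $[sv,sv']\subset\Omega_x$. The points $e^{sv}x$ and $e^{sv'}x$ stay in a compact set. By (\ref{e4}), for each $w\in[v,v']$ the curve $e^{sw}x$, $s<s_0$, is bounded. By completeness it continues through $s_0$. So $[s_0v,s_0v']\subset\Omega_x$, and openness forces $s_0=1$.

Suppose that $v_j\to v$ with $\mu(e^{v_j}x)$ bounded. By (\ref{e4}) the curves $e^{sv_j}x$, $0\le s\le1$, lie in one compact set. Hence so does the flow line of $Y_v$ for times below $1$, and $v\in\Omega_x$. Q.E.D.

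\medskip
Convexity gives $\Omega_{e^vx}=\Omega_x-v$ and $e^we^vx=e^{v+w}x$. So the sets $\mathcal L_x=T\cdot\{e^vx:v\in\Omega_x\}$ partition $M^0$. We call them leaves. They are the components of the fibers of $f|_{M^0}$. For $a\in\G^*$ define
\[\Psi_a(x)=\sup_{v\in\Omega_x}\big(\langle a,v\rangle-\phi_x(v)\big)\in[0,\infty].\]
This function is $T$-invariant, is convex in $a$, vanishes where $\mu=a$, and satisfies
\begin{equation}\label{e5}
\Psi_a(e^vx)=\Psi_a(x)-\langle a,v\rangle+\phi_x(v).
\end{equation}
We use the following fact \cite[Theorem 26.5]{Ro}. Suppose a smooth strictly convex function on an open convex set has a gradient which blows up at the boundary. Then the gradient is a bijection onto the interior of the domain of the Legendre transform. Thus $\mu$ maps $\mathcal L_x/T$ bijectively onto the interior of $\{a:\Psi_a(x)<\infty\}$. At $a=\mu(e^vx)$ the function $a\mapsto\Psi_a(x)$ has gradient $v$ and Hessian $H(e^vx)^{-1}$.

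A {\em section} will mean a holomorphic map $\sigma$ from a disc $U\subset\C$ to $M^0$ with $f\circ\sigma={\rm id}$. Given $\sigma$, choose $\psi$ on $U$ with $dd^c\psi=\sigma^*\omega$, where $d^c=2i\bar\partial$ up to an exact form, so that $dd^c=2i\partial\bar\partial$. Put $\Phi(a,z)=\Psi_a(\sigma(z))-\psi(z)$. Let $\Theta=\sup_M|df|\in(0,\infty]$.

\begin{lem}
For every $a$ and $\sigma$, the function $\Phi(a,\cdot)$ is superharmonic and not identically $+\infty$. The function $\Psi_a$ is locally integrable on $M$, and
\begin{equation}\label{e6}
\Delta\Psi_a\le n-|df|^2/\Theta^2.
\end{equation}
If $A\ge1$ and $|a|_{p,R}\le A$, then
\begin{equation}\label{e7}
\av_{B_{AR}}\Psi_a\le C_AR^2,\qquad|\Delta\Psi_a|(B_{AR})\le C_A\Vol(B_R).
\end{equation}
\end{lem}
\pf The map $(z,y+iv)\mapsto\exp(y)e^v\sigma(z)$ is a local biholomorphism from the tube $\{v\in\Omega_{\sigma(z)}\}$ to $M^0$. On the tube put $\phi(z,v)=\psi(z)+\phi_{\sigma(z)}(v)$. Since $d\phi(Y_w)=\mu_w$, we have $i_{X_w}dd^c\phi=d\mu_w=i_{X_w}\omega$. So the closed $(1,1)$-form $\omega-dd^c\phi$ is pulled back from $U$. It vanishes along $\sigma$, hence $\omega=dd^c\phi$ and $\Delta\phi=n$. Moreover $\Phi(a,z)=\sup_v(\langle a,v\rangle-\phi(z,v))$.

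For $\epsilon>0$ let $h=\phi+\epsilon|v|^2-\langle a,v\rangle$, using any Euclidean norm. By Lemma 3 and the fact quoted above, $h(z,\cdot)$ has a unique critical point $v(z)$. It is a nondegenerate minimum, so it is smooth in $z$. Put $\Phi_\epsilon(z)=-h(z,v(z))$.

Given $z_0$, choose a complex affine map $\lambda$ such that ${\rm Im}\,\lambda(z)$ agrees with $v(z)$ to first order at $z_0$. Then $h(z,{\rm Im}\,\lambda(z))=-\Phi_\epsilon(z)+O(|z-z_0|^4)$. The tangent vector $\xi$ to the graph of $\lambda$ has $df(\xi)=1$, and $dd^ch\ge\omega$. Hence $-\Delta\Phi_\epsilon(z_0)\ge|\xi|^2\ge\Theta^{-2}$. As $\epsilon\to0$ the functions $\Phi_\epsilon$ increase to $\Phi(a,\cdot)$. So either $\Phi(a,\cdot)\equiv\infty$, or it is superharmonic with Laplacian at most $-\Theta^{-2}$.

On the tube $\Psi_a=\Phi(a,z)-\langle a,v\rangle+\phi$, by (\ref{e5}). Since $M^0$ is connected, either $\Psi_a\equiv\infty$, or $\Psi_a$ is locally integrable and satisfies (\ref{e6}) on $M^0$. In the second case both properties extend across the closed polar set $S$, because $\Psi_a\ge0$. The second case holds for $a\in\mu(M^0)$.

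By Lemma 1, any $a$ with $|a|_{p,R}\le A$ is a convex combination of values $\mu(q)$ with $q\in M^0\cap B_{CAR}$. Since $\Psi_{\mu(q)}(q)=0$, (B) bounds the mean of each $\Psi_{\mu(q)}$ by $C_AR^2$. Convexity in $a$ gives the same bound for $\Psi_a$, so the second case holds for all $a$. Finally (C) gives the bound on $\Delta\Psi_a$. Q.E.D.

\medskip
Call $z\in\C$ {\em good} if $f^{-1}(z)$ is a single leaf which $\mu$ maps onto $\G^*$.
\begin{lem}
Sections exist near every point of $\C$, and almost every $z$ is good.
\end{lem}
\pf A superharmonic function is finite outside a polar set. Apply this to $\Phi(a,\cdot)$ for countably many $a$ whose convex hull is $\G^*$. We find that $\mu(\mathcal L_{\sigma(z)})=\G^*$ for all $z\in U$ outside a polar set. The main task is to show that different sections lie in the same leaves.

Fix $a$. The function $f$ is a local homeomorphism on the Hausdorff surface $(\mu^{-1}(a)\cap M^0)/T$. A section $\sigma$ gives a continuous right inverse $z\mapsto\mathcal L_{\sigma(z)}\cap\mu^{-1}(a)$ of this map, defined outside a relatively closed polar subset of $U$. Such a subset does not disconnect $U$. So two sections over $U$ give inverses which agree everywhere or nowhere on their common domain. In the first case we call the sections equivalent; they then lie in the same leaf for almost every $z$. Sections through the same point are equivalent.

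The germs of equivalence classes form a Riemann surface $\Sigma$ with a local biholomorphism to $\C$. It is Hausdorff by the dichotomy just proved. The function $f$ factors through a holomorphic surjection $M^0\to\Sigma$, so $\Sigma$ is connected. We claim that $\Sigma\to\C$ is bijective. The lemma follows from this, because countably many sections meet all the leaves and $f(S)$ is countable.

Since $S$ has real codimension 4, the map $M^0\to\Sigma$ lifts to a map $\zeta:\tilde M-\tilde S\to\tilde\Sigma$, where tildes denote lifts to universal covers. The surface $\tilde\Sigma$ is the disc or $\C$, so $\zeta$ extends holomorphically to $\tilde M$. By (A) it is unbounded, and thus $\tilde\Sigma=\C$. So $f=G\circ\zeta$ for an entire function $G$ without critical points. It suffices to show that $G$ is a polynomial, for then it is affine.

Suppose not. By Picard's theorem the subharmonic function $s=\log(1+|G|^2)$ has infinite Riesz mass. Given $k>0$, let $s_k$ be the logarithmic potential of a compactly supported part of $\Delta s/2\pi$ with mass $k$. Then $s-s_k$ is subharmonic and $s_k\ge k\log^+|\cdot|-O(1)$. Here and below $O(1)$ is independent of $R$.

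Take a smooth domain $B_{2R}\subset W\subset B_{3R}$ in $\tilde M$, with $R\ge1$. Let $h$ be harmonic on $W$ with boundary values $\log^+|\zeta|$. By (\ref{e2}), the subharmonic function $(s-s_k)\circ\zeta+kh$ is at most $2N\log R+O(1)$ on $\partial W$, hence also at the center. The Harnack inequality now gives
\[\log^+|\zeta|\le h\le(CN/k)\log R+O(1)\quad\text{on }B_R.\]
For large $k$ this makes $\zeta$ sublinear, hence constant. This is a contradiction. Q.E.D.

\medskip
Fix $p$ and $R$. Choose an Auerbach basis $b_1,\dots,b_{n-1}$ of $\G^*$, that is, a basis of unit vectors whose dual basis also consists of unit vectors. Put $\kappa=2(n-1)$. The convex hull of the points $\pm\kappa b_j$ contains the ball $|a|\le2$. By (\ref{e5}) the nonnegative function
\[\sum_j\big(\Psi_{\kappa b_j}+\Psi_{-\kappa b_j}-2\Psi_0\big)\]
is constant on each good fiber $f^{-1}(z)$. Denote its value there by $u(z)=u_{p,R}(z)$. Evaluating along sections, we see that $u$ is locally a difference of superharmonic functions, almost everywhere.

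For good $z$ let $x_z$ be a point with $F(x_z)=(0,z)$. Then $\Psi_0(x_z)=0$, and convexity gives
\begin{equation}\label{e8}
0\le\Psi_a(x_z)\le u(z)\qquad\text{for }|a|\le2.
\end{equation}

\begin{lem}
i) If $z$ is good, $f(x)=z$ and $|\mu(x)|\le1$, then $d(Tx,Tx_z)^2\le|\mu(x)|\,u(z)$.

ii) We have $|\Delta u|(D_{4\rho})\le CR^2$, and $\av_{D_{\delta\rho}}u\le CR^2\log(2/\delta)$ for $0<\delta\le1$.
\end{lem}
\pf We may assume $x=e^vx_z$. Then $v$ is the gradient of $a\mapsto\Psi_a(x_z)$ at $\mu(x)$. By convexity and (\ref{e8}), $\langle b,v\rangle\le u(z)$ whenever $|b|\le1$. So $\|v\|\le u(z)$, and i) follows from (\ref{e4}).

The mass bound in ii) follows from (\ref{e3}) and (\ref{e7}). On $D_{4\rho}$ write $u=P+h$, with $P=P_{\Delta u}$ and $h$ harmonic. Over any disc of radius $\delta\rho$ in $D_{4\rho}$, the mean of $|P|$ is at most $CR^2\log(2/\delta)$. As $h\ge-P$, the mean value property gives $h\ge-CR^2$ on $D_{2\rho}$. By (\ref{e3}) and (\ref{e7}) we also have $\av_{B_R}h\circ f\le CR^2$. So $h\le CR^2$ at some point of $\bar D_\rho$. The Harnack inequality in the plane gives $|h|\le CR^2$ on $D_\rho$, and ii) follows. Q.E.D.

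\begin{lem}
If $R=d(Tp,Tq)>0$, then $|\mu(q)-\mu(p)|_{p,R}\ge c$ or $|f(q)-f(p)|\ge c\rho(p,R)$.
\end{lem}
\pf We may assume $d(p,q)=R$. Let $0<\epsilon<1$. By Lemmas 1 and 2 there is $\delta=c\epsilon^N\le\epsilon$ such that $f(B_{\epsilon R}(p))$ and $f(B_{\epsilon R}(q))$ contain the discs of radius $2\delta\rho$ about $f(p)=0$ and $f(q)$ respectively.

Suppose that $|\mu(q)|<\delta$ and $|f(q)|<\delta\rho$. By Lemma 6 ii) there is a good $z\in D_{\delta\rho}$ with $u(z)\le CR^2\log(2/\delta)$. Choose $x\in B_{\epsilon R}(p)$ and $y\in B_{\epsilon R}(q)$ in $f^{-1}(z)$. By Lemma 1, $|\mu(x)|$ and $|\mu(y)|$ are at most $C\epsilon$. For small $\epsilon$, Lemma 6 i) applies to both points and gives
\[R\le2\epsilon R+d(Tx,Ty)\le2\epsilon R+CR\sqrt{\epsilon\log(2/\delta)}.\]
This is false for a sufficiently small $\epsilon=\epsilon(n)$. Q.E.D.

\medskip
\noindent{\bf Proof of Theorem 2: }By Lemma 7, $F$ separates the orbits. Lemma 7 and the lower bound in (\ref{e2}) also show that, for every $r>0$,
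\begin{equation}\label{e9}
F^{-1}\big(\{|a|_{p,r}\le1\}\times\bar D_{\rho(p,r)}\big)\subset T\cdot B_{Cr}(p).
\end{equation}
These boxes exhaust $\G^*\times\C$, so $F$ is proper. Its image is closed, and it is dense by Lemma 5. Thus $F$ induces a proper continuous bijection $M/T\to\G^*\times\C$, which is a homeomorphism.

The deck group acts properly discontinuously, $F$ is proper, and $F\circ\gamma=F+\gamma$. Hence $\Gamma$ is discrete. Passing to the quotient finishes the proof. Q.E.D.

\section{Rigidity and the complex structure}
We next bound the Killing fields. Those with zeros create atoms in $\Delta u$. Those transverse to all stabilizers are controlled by pluriharmonic functions.

\begin{lem}
Let $X_v(q)=0$, and let $K>0$ satisfy $|X_v|\le K\,d(q,\cdot)$ on $B_1(q)$. If $q\in B_R(p)$, then
\[|\Delta u_{p,R}|(\{f(q)\})\ge\frac{2\pi}{KN}\|v\|_{p,R}.\]
\end{lem}
\pf Let $F(q)=(a_0,z_0)$, so that $|a_0|\le1$. For good $z$ near $z_0$ choose $x$ with $F(x)=(a_0,z)$ and $r=d(x,q)=d(Tx,Tq)$. By Theorem 2, $r\to0$ as $z\to z_0$. Lemma 7 and (\ref{e2}) give $|z-z_0|\ge c\,r^N\rho(q,1)$.

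For $|s|\le s_0=K^{-1}\log(1/r)$ the point $e^{sv}x$ exists and lies within $re^{K|s|}$ of $q$. On $B_1(q)$ we have $|\mu_v-\langle a_0,v\rangle|\le K\,d(q,\cdot)^2$. Integrating, $\phi_x(sv)\le s\langle a_0,v\rangle+1$ for $|s|\le s_0$. Choose $b$ with $|b|=1$ and $\langle b,v\rangle=\|v\|$. Then $\Psi_{a_0\pm b}(x)\ge s_0\|v\|-1$, while $\Psi_{a_0}(x)=0$.

The function $\Psi_{a_0+b}+\Psi_{a_0-b}-2\Psi_{a_0}$ is constant on $f^{-1}(z)$, and at $x_z$ it is at most $2u(z)$ by (\ref{e8}). Therefore
\[u(z)\ge\frac{\|v\|}{KN}\log\frac1{|z-z_0|}-O(1)\qquad(z\to z_0).\]
The mean of $u$ over a disc of radius $\epsilon$ about $z_0$, divided by $\log(1/\epsilon)$, tends to $-\Delta u(\{z_0\})/2\pi$. The lemma follows. Q.E.D.

\medskip
Let $\G_0\subset\G$ be the span of the Lie algebras of all the stabilizers.
\begin{lem}
i) Let $b\in\G^*$ vanish on $\G_0$. On $B_{R/2}(p)$ there is a pluriharmonic function $t$ with $dt(X_v)=0$ and $dt(Y_v)=\langle b,v\rangle$ for all $v$, and with $|\nabla t|\le CR|b|_{p,R}$.

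ii) For every $v\in\G$ there is $v'\in\G_0$ such that $X_{v+v'}$ is bounded.
\end{lem}
\pf Assume $|b|=1$. We first construct such functions near a point $x$, without the bound. Let $\G'$ be a complement to the Lie algebra of the stabilizer $T_x$. A basis of $\G'$ gives commuting holomorphic fields which are independent over $\C$ at $x$. So there is a local holomorphic function whose derivative along $X_v$ is $\langle b,v\rangle$ for $v\in\G'$. After averaging over $T_x$ this holds for all $v$. The imaginary part $t_x$ extends invariantly to a neighborhood of $Tx$. By Theorem 2 we may take this neighborhood to be $F^{-1}(Q\times U)$, with $Q$ a ball and $U$ a disc.

Let $w=\Psi_0-\Psi_b$. By (\ref{e5}), $w-t_x$ is constant on the connected set $F^{-1}(Q\times\{z\})$ for good $z\in U$. So $w-t_x=k_x\circ f$ almost everywhere, for a function $k_x$ on $U$. Every fiber of $f$ in this neighborhood meets $M^0$. Evaluating along sections shows that $k_x$ is locally a difference of superharmonic functions. Where two neighborhoods overlap, the functions $k_x$ differ by a harmonic function. Since $\G^*$ is connected, the measures $\Delta k_x$ define one measure $\nu$ on $\C$, and $\Delta w=f^*\nu$.

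By (\ref{e3}) and (\ref{e7}), $|\nu|(D_{4\rho})\le CR^2$. Put $t=w-P_\nu\circ f$ on $B_R$. Locally $t$ is the sum of $t_x$ and a harmonic function of $f$, so it is pluriharmonic and has the required derivatives. Again by (\ref{e3}) and (\ref{e7}), $\av_{B_R}|t|\le CR^2$. Now (A) proves i).

By i), $|\langle b,v\rangle|\le CR|b|\,|X_v(p)|$ for all $b$ vanishing on $\G_0$. By duality there is $v_R\in\G_0$ with $\|v+v_R\|_{p,R}\le CR|X_v(p)|$. Then (\ref{e1}) gives $\sup_{B_R}|X_{v+v_R}|\le C|X_v(p)|$. The vectors $v_R$ stay bounded as $R\to\infty$, and any limit point proves ii). Q.E.D.

\medskip
We also need an observation from \cite{PL,CCM}. Let $G$ be a bounded Hermitian matrix function on $M$ such that $\xi^*G\xi$ is subharmonic for each constant vector $\xi$. By (B), the mean of $\xi^*G\xi$ over $B_R$ tends to its supremum. So there is a constant matrix $G_\infty$ with
\begin{equation}\label{e10}
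G\le G_\infty,\qquad\av_{B_R}|G_\infty-G|\to0\quad(R\to\infty).
\end{equation}
By the Bochner formula this applies to Gram matrices of bounded holomorphic vector fields or 1-forms.

\medskip
\noindent{\bf Proof of Theorem 3: }Suppose first that the action is free. Then $\G_0=0$, so by Lemma 9 all $X_v$ are bounded, and so is $df$. For fixed $b$, (\ref{e2}) shows that $R|b|_{p,R}$ stays bounded as $R\to\infty$. Passing to a limit in Lemma 9 i), we obtain global pluriharmonic functions $t_1,\dots,t_{n-1}$ with bounded gradients, $dt_j(X_i)=0$ and $dt_j(Y_i)=\delta_{ij}$.

Consider the bounded holomorphic forms $\partial t_1,\dots,\partial t_{n-1},df$. Contracting with $X_1,\dots,X_{n-1}$ shows that their wedge product is a nonzero constant multiple of $\varphi$. So their Gram matrix $G$ has constant determinant. By (\ref{e10}), $\det G=\det G_\infty$ and $G\le G_\infty$, whence $G=G_\infty$. The Bochner formula shows that the forms are parallel, and hence so are the $X_j$. The fields $X_j,Y_j$ and the duals of ${\rm Re}\,\varphi'$, ${\rm Im}\,\varphi'$ form a parallel frame, which descends to the original manifold. This proves the theorem for free actions.

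Now suppose that $\varphi'$ is not exact on the original manifold, so that some $\gamma\in\Gamma$ has a nonzero component in $\C$. We show that the action is free. Otherwise take any $p$ and $v\ne0$ with $X_v(p)=0$. For $0\le j<R/d(p,\gamma p)$ the points $\gamma^jp$ lie in $B_R(p)$ and in distinct fibers of $f$. Lemma 8 applies to all of them with the same $K$. Hence
\begin{equation}\label{e11}
|\Delta u_{p,R}|(D_{4\rho})\ge c_1R\|v\|_{p,R},
\end{equation}
with $c_1>0$ independent of $R$. Lemma 6 ii) and (\ref{e1}) show that $X_v$ is bounded. Thus $\G_0$ consists of bounded fields, and by Lemma 9 ii) so does $\G$.

Apply (\ref{e10}) to $H$, and choose the basis of $\G$ so that $H_\infty=I$. Then $|df|^2/\Theta^2=\det H$. With $|\cdot|_I$ the corresponding Euclidean norm, put
\[\Psi'_a=\Psi_a-\tfrac12|\mu-a|_I^2.\]
On good fibers $\Psi'_a$ is convex in $a$, since $H^{-1}\ge I$. It vanishes to first order at $a=\mu$, so it is nonnegative. By (\ref{e6}),
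\[\Delta\Psi'_a\le e:=n-\det H-{\rm tr}H.\]
Here $0\le e\le n$ and $\av_{B_R}e\to0$. Repeat the proof of (\ref{e7}) for $\Psi'_a$, using this $e$ in (B) and (C). For fixed $A$ it gives $|\Delta\Psi'_a|(B_{AR})=o(\Vol B_R)$ as $R\to\infty$, uniformly in $|a|_{p,R}\le A$.

Replacing $\Psi$ by $\Psi'$ in the definition of $u$ changes $u$ by a constant. So (\ref{e3}) gives $|\Delta u_{p,R}|(D_{4\rho})=o(R^2)$. But $\|v\|_{p,R}\ge cR\|v\|_{p,1}$ by (\ref{e2}). This contradicts (\ref{e11}). Q.E.D.

\medskip
\noindent{\bf Proof of Theorem 4: }i) If $X_v(p)=0$, Lemmas 6 and 8 give $\|v\|_{p,R}=O(R^2)$. So $X_v$ grows at most linearly, by (\ref{e1}). Lemma 9 ii) extends this to all $v$. The commuting fields $Y_v$ are therefore complete and define the action of $T_\C$. Both statements descend to the original manifold.

ii) The leaves are now free orbits of $T_\C$. Let $a$ be a regular value of $\mu$, so that $\mu^{-1}(a)\subset M^0$, and let $V=T_\C\cdot\mu^{-1}(a)$. This set is open. By Theorem 2, $f:V\to\C$ is a surjective submersion whose fibers are single orbits. So it is a holomorphic principal $T_\C$-bundle over $\C$, and hence trivial. For $z\notin f(S)$ the fiber $f^{-1}(z)$ is connected by Theorem 2, so it is a single orbit and lies in $V$. Thus $V$ is dense.

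iii) Let $M_1,M_2$ have the same discriminant $\mathcal D$. Using the same $a$ in ii), we get an equivariant biholomorphism $\beta:V_1\to V_2$ commuting with $f$. It suffices to extend $\beta$ holomorphically to $M_1$. Indeed the same then applies to $\beta^{-1}$, and $\varphi$ is determined by $df$ and the $X_j$.

Let $x\in M_i$ have stabilizer $T_x$, with weights $\chi_0,\dots,\chi_l$ on $\C^{l+1}$. The holomorphic slice theorem \cite{Sj} linearizes a complexified Hamiltonian action on a K\"ahler manifold near any isotropic orbit. Here it identifies a $T_\C$-invariant neighborhood of $x$ with
\[T_\C\times_{(T_x)_\C}\{w\in\C^{l+1}:|w_0\cdots w_l|<\epsilon\}.\]
On this set $f$ is a function of $w_0\cdots w_l$, with nonzero derivative because $df=\varphi'$. After multiplying $w_0$ by an invariant unit and shrinking, we have $f=f(x)+w_0\cdots w_l$.

Each divisor $\{w_j=0\}$ contains one free $T_\C$-orbit. By the local normal form for moment maps \cite{GS}, $\mu-\mu(x)$ maps a neighborhood of $Tx$ in this divisor onto a neighborhood of $0$ in the cone
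\[\Big\{b:\ b|_{{\rm Lie}\,T_x}\in\sum_{i\ne j}\R_{\ge0}\chi_i\Big\}.\]
Near $F(x)$ the discriminant is the union of the boundaries of these cones, translated to $F(x)$. So $\mathcal D$ determines $T_x$ and the weights.

Say that a map is {\em matched} at $y\notin\mathcal D$ if it takes $F_1^{-1}(y)$ into $T_\C\cdot F_2^{-1}(y)$. Fix $z_0$. By the above, $\G^*$ is covered by open balls $Q$ with the following property. There is an equivariant isomorphism $\beta_Q$ of local models, commuting with $f$ and defined near $F_1^{-1}(Q\times\{z_0\})$, which is matched at every point of $(Q\times\{z_0\})-\mathcal D$.

Suppose that $\beta$ extends near the orbit over one such point and is matched there. Near the corresponding free $T_\C$-orbits both manifolds are principal bundles over a disc. So $\beta=\tau(f)\cdot\beta_Q$ for a holomorphic $T_\C$-valued function $\tau$ defined near $z_0$. The regular fibers of $f$ are single orbits with dense union. Hence this formula extends $\beta$ over $Q\times\{z_0\}$, and the extension is matched at all points outside $\mathcal D$. The supposition holds at $(a,z_0)$, and $\mathcal D$ is nowhere dense in $\G^*\times\{z_0\}$. Following chains of balls, we extend $\beta$ near all of $f^{-1}(z_0)$. The extensions for different $z_0$ agree, since $V_1$ is dense. Q.E.D.

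\medskip
\noindent{\bf Proof of Theorem 1: }We return to the original manifold. If $\varphi'$ is exact, then $\Gamma=0$. By Theorem 2 the fibers of $\alpha$ are the preimages under $F$ of parallel lines in $\G^*\times\C$. So they are non-empty and connected, with orbit space $\R$. A fiber which misses $S$ is a smooth principal $T$-bundle over $\R$. Away from $S$ the fibers are SLag by \cite{Go}. This proves i).

Otherwise $M=\C^n/\Pi$ by Theorem 3. We regard $\G$ as an isotropic subspace of $\C^n$. It is spanned by elements of $\Pi$. Since the action is Hamiltonian, $\Pi\subset\ker d\mu$. Since $\varphi'$ is not exact, there is $\gamma\in\Pi-\G$. Then $P_0=\G\oplus\R\gamma$ is Lagrangian. Let $P_1$ be the orthogonal complement of $\gamma$ in $P_0$. The plane $P=\R\gamma\oplus e^{i\vartheta}P_1$ is Lagrangian, and it is special for a suitable $\vartheta$.

If $\sin\vartheta=0$, then $P=P_0$ is spanned by elements of $\Pi$. If $\sin\vartheta\ne0$, then $P\cap\ker d\mu=\R\gamma$. Indeed, if $w\in P_1$ and $d\mu(Jw)=0$, then $w$ is orthogonal to both $\G$ and $\gamma$, so $w=0$. In both cases the intersection of $P$ with the span of $\Pi$ is spanned by elements of $\Pi$. So $P+\Pi$ is closed, and $M\to\C^n/(P+\Pi)$ is the required fibration. Q.E.D.

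\section{Examples}
\subsection{Complements of a fiber}
Let $Y$ be a toric crepant resolution as in \cite[Section 2]{Gr}, for instance $\C^n$. It has a volume form $\Omega$ and a $T^{n-1}$-invariant function $m=z_1\cdots z_n$. Gross constructs proper SLag fibrations on $Y'=Y-\{m=-1\}$ for a constant multiple $\Omega'$ of $\Omega/(1+m)$. In \cite[Remark 2.5]{Gr} he expects that $Y'$ has no complete K\"ahler metric with volume form proportional to $\Omega'\wedge\bar\Omega'$.

Theorem 3 proves this for all $T^{n-1}$-invariant metrics. The functions $\omega(X_v,X_w)$ are constant and vanish at a fixed point, so the orbits are isotropic. The form $\varphi'$ is a nonzero multiple of $d\log(1+m)$, which is not exact. But the action is not free. For $Y=\C^3$ this is the positive vertex, on which Y.~Li \cite{YL} constructed incomplete metrics of Ooguri-Vafa type. We see that no invariant solution on the whole of this space is complete.

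\subsection{Metrics of Taub-NUT type}
If $\Gamma=0$, then $\Vol(B_R)\ge c_1R^{n+1}$ for large $R$, with $c_1>0$ depending on $M$ and $p$. By Theorem 3 this covers every non-flat $M$ with a Hamiltonian action.

To prove the bound, note that a regular orbit has volume proportional to $\sqrt{\det H}$, while $F$ has Jacobian $\sqrt{\det H}\,|df|^2$. So by Theorem 2, $F$ pushes the measure $|df|^2\,d{\rm vol}$ forward to a multiple of Lebesgue measure. By (\ref{e2}), the box in (\ref{e9}) with $r=R$ has measure at least a fixed multiple of $R^{n-1}\rho^2$. On its preimage $|df|\le C\rho/R$, and the bound follows.

The exponent is optimal. It is attained by the Taub-NUT metric on $\C^2$, by the metrics of Y.~Li \cite{YL} on $\C^3$, and by those of Ma \cite{Ma} on $\C^n$ for $n\ge4$.

\subsection{The hypotheses}
Consider the standard action on $\C^n$, for which $f$ is a multiple of $z_1\cdots z_n$. Let $U\subset\C$ be a bounded domain containing $0$ which meets some horizontal line in a disconnected set, and let $M=f^{-1}(U)$. The Euclidean form $\omega_0$ is Ricci-flat but incomplete on $M$. If $\omega_U$ is the hyperbolic metric of $U$, then $\omega_0+f^*\omega_U$ is complete and has the same moment map. In both cases $\alpha$ is not onto and has disconnected fibers. So Theorem 1 i) needs both completeness and the Calabi-Yau condition on the metric.

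The rank $n-1$ cannot be lowered if one wants invariant fibers. Let $Z$ be a Ricci-flat K3 surface on which no nonzero integral 2-class is annihilated by both $\omega$ and ${\rm Im}\,\varphi$. This holds for a very general choice. Let $T^{n-2}$ act on $Z\times(\C^*)^{n-2}$. A connected, closed, invariant SLag submanifold would lie in a level set of the moment map and reduce to a compact SLag surface in $Z$, of the same phase if the product volume form is chosen suitably. The class of this surface would be nonzero and annihilated by both forms. So there is no such submanifold.

\end{document}
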